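\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ct}{\chi^{\mathrm{top}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}

\title[Spin curves and cyclic covers]{Top weight Euler characteristics of moduli spaces of spin curves and cyclic covers}
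\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $S_n$-equivariant top weight Euler characteristics of the moduli spaces of even and odd spin curves, and of \'etale cyclic covers of any prime degree. For $n=0$ we find their asymptotics in the genus: they are eventually nonzero and grow factorially.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime. Write $\cR_{g,n}$ for the moduli space of smooth $n$-pointed complex curves of genus $g$ with a connected \'etale $\mathbb Z/\ell$-cover, that is, with a nonzero class in $H^1(-;\FF_\ell)$. For $\ell=2$ this is the moduli space of Prym curves. Write $\cS^+_{g,n}$ and $\cS^-_{g,n}$ for the moduli spaces of such curves with an even or odd theta characteristic. All of these are finite covers of $\cM_{g,n}$. We compute the Euler characteristics of their top weight cohomology for all $g\geq2$ and all $n$.

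For any of these families $\cX$, put
\[
z_g^{\cX}=\sum_{n,i}(-1)^i\operatorname{ch}\Gr^W_{6g-6+2n}H^i(\cX_{g,n};\QQ),
\qquad A^{\cX}=\sum_{g\ge2}z_g^{\cX}\,\hbar^{g-1},
\]
where $\operatorname{ch}$ is the Frobenius characteristic, written in the power sums $p_k$. We abbreviate the superscripts $\cS^\pm$ to $\pm$. The constant term of $z_g^{\cX}$ is the top weight Euler characteristic $\ct(\cX_g)$. The series $A^{\cM}$ was determined by Chan, Faber, Galatius and Payne \cite{CFGP}.

Set $P_k=1+p_k$, and take variables $u_{k,a},u'_{k,a}$ for $k\ge1$ and $a\in\FF_\ell^\times$. Give $p_k,u_{k,a},u'_{k,a}$ degree $k$, and give $\hbar$ degree $2$. Let $\psi_m$ be the ring map that multiplies each index $k$ by $m$ and sends $\hbar$ to $\hbar^m$. Put $\Exp V=\exp\sum_m\frac1m\psi_mV$, with inverse $\Log Z=\sum_m\frac{\mu(m)}m\log\psi_mZ$. With $\zeta=e^{2\pi i/\ell}$, define
\[
H(u)=\frac1\ell\sum_{j\in\FF_\ell}\exp\Big(\sum_{k,a}\zeta^{jka}\frac{u_{k,a}}k\Big),\qquad
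q(u)=\frac12\sum_a u_{1,a}u_{1,-a}+\frac\delta2\,u_{2,1},
\]
where $\delta=1$ if $\ell=2$ and $\delta=0$ otherwise. Then $H$ has rational coefficients and equals $1+q$ up to degree $2$. Set
\[
F=H(u)+H(u')-1+\hbar,\qquad f=q(u)+q(u')+\hbar .
\]
Let $\EE_P$ be the formal Gaussian expectation, evaluated by Wick's rule, with
\[
\operatorname{Cov}(u_{k,a},u_{k,-a})=-k\hbar^k/P_k,\qquad \EE_P\,u_{2k,a}=-\delta\hbar^kP_k/P_{2k},
\]
the same values for $u'$, and all other means and covariances zero.

\begin{theorem}\label{thm:R}
For every prime $\ell$,
\[
A^{\cR}=\Log\,\EE_P\Exp\big(\hbar^{-1}P_1(\Log F-f)\big).
\]
\end{theorem}

\noindent Since $\Log F-f$ starts in degree $3$, each genus receives finitely many terms. In particular, $z_g^{\cR}$ is a Laurent polynomial in the $P_k$.

For the spin case, take $\ell=2$ and write $u_k=u_{k,1}$. Let $\widetilde\EE_P$ be the Gaussian expectation in $u_2,u_4,\dots$ whose means and covariances are obtained by applying $\psi_2$ to those of $u_1,u_2,\dots$. Put
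\[
\tilde F=\frac{2H(u)}{1-\hbar}-1,\qquad \tilde f=2q(u)+2\hbar,\qquad N_m=\frac1m\sum_{d\mid m}\mu(m/d)P_d\,\hbar^{-d},
\]
\[
\Delta=\Log\,\widetilde\EE_P\exp\sum_{m\text{ even}}\Big(N_m\log\psi_m\tilde F-\frac{P_m}{m\hbar^m}\psi_m\tilde f\Big).
\]

\begin{theorem}\label{thm:S}
With $\ell=2$,
\[
A^-=\sum_{j\ge0}2^{-j-1}\psi_{2^j}(A^{\cR}-\Delta),\qquad A^+=A^{\cM}+A^{\cR}-A^-.
\]
\end{theorem}

These formulas allow us to find the exact growth in $g$.

\begin{theorem}\label{thm:asym}
For every prime $\ell$, as $g\to\infty$,
\begin{equation}\label{eq:asym}
\ct(\cR_g)=-4e^{\cos(2\pi/\ell)-1}(g-2)!\Big(\frac{\ell}{2\pi}\Big)^g
\Big(\cos\Big(\frac{\pi g}2-\frac\pi\ell-\sin\frac{2\pi}\ell\Big)+O(1/g)\Big).
\end{equation}
The cosine vanishes only when $\ell=2$ and $g$ is even. In that case
\begin{equation}\label{eq:even}
\ct(\cR_g)=(-1)^{g/2-1}\,\frac{16}{e^2}\,\frac{(g-3)!}{\pi^{g-1}}\,\big(1+O(1/g)\big).
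\end{equation}
Both $\ct(\cS_g^+)$ and $\ct(\cS_g^-)$ are asymptotic to $\frac12\ct(\cR_g)$, taken with $\ell=2$.
\end{theorem}

The proofs begin with the boundary complex of each cover, whose cells we describe in Section~\ref{sec:orbits}. In Section~\ref{sec:integrals} we write the resulting sum over coloured graphs with an automorphism as a Gaussian integral in three families of variables. One family can be integrated out exactly, which gives Theorems~\ref{thm:R} and~\ref{thm:S}. In Section~\ref{sec:one} we analyse the integral over the variables of degree one through its Borel transform. Section~\ref{sec:rest} controls the other variables, which affect the constants in Theorem~\ref{thm:asym}. These constants are evaluated in Section~\ref{sec:conclusion}.

\begin{remark}
Caporaso, Melo and Pacini \cite{CMP} constructed the moduli space of tropical spin curves and identified it with the skeleton of $\overline{\cS}_{g,n}$. El Maazouz, Helminck, R\"ohrle, Souza and Yun \cite{EHRSY} studied the tropical counterpart of $\cR_g$, with its top weight cohomology as their goal. They proved that the tropical space is simply connected and found its homotopy type for $g=2$; compare Example~\ref{ex:odd}. For pointed hyperelliptic curves, Brandt, Chan and Kannan \cite{BCK} expressed the corresponding Euler characteristic as a sum over graphs. We know of no earlier generating function or asymptotic formula for $\cR_g$ or $\cS_g^\pm$.

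Classes pulled back from $\cM_g$ give a lower bound for the top weight cohomology of any cover. By work of Borinsky \cite{Bo}, for any $0<c<1/(2\pi e)$ their number eventually exceeds $(cg)^g$ for even $g$ and $(cg)^{g/2}$ for odd $g$. Theorem~\ref{thm:asym} gives $(cg)^g$ for any $0<c<\ell/(2\pi e)$ and for both parities; see Corollary~\ref{cor:growth}. We do not determine individual Betti numbers.
\end{remark}

\begin{remark}
Gaussian formulas for graph sums go back to Getzler and Kapranov \cite{GK}, and Petersen \cite{Pe} developed the coloured modular operads suited to admissible covers. Lemma~\ref{lem:x} is a form of the M\"obius change of variables used in \cite{GK,ST,Bo}. For $\cM_g$ that step evaluates the whole integral as a product of Stirling series. Here it leaves an integral in infinitely many coupled variables, and most of our work concerns that integral. Borinsky and Vogtmann \cite{BV} found earlier, for $\operatorname{Out}(F_n)$, that automorphisms can change the leading constant in such asymptotics. The formula for $A^++A^-$ also follows from the known isomorphism between the permutation representations of $\operatorname{Sp}_{2g}(\FF_2)$ on vectors and on quadratic forms.
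\end{remark}

\section{Preliminaries}

We use one more family of variables $x_k$, of degree $k$. Series are completed with respect to degree and may involve $\hbar^{-1}$. We write $h_j(x)$ for the complete symmetric function with power sums $x_k$. In estimates, $C$ and $c$ denote positive constants that depend only on $\ell$ and may change from line to line.

\subsection{Gaussian expectations}
The Gaussian expectation with quadratic \emph{action} $S$ is the unique linear functional with $\EE1=1$ and
\begin{equation}\label{eq:parts}
\EE(\partial\Phi+\Phi\,\partial S)=0
\end{equation}
for each partial derivative $\partial$ in an integration variable. The action of $\EE_P$ is $\sum_m\frac{P_m}{m\hbar^m}\psi_m(q(u)+q(u'))$. From now on $\EE$ and $\widetilde\EE$ denote $\EE_P$ and $\widetilde\EE_P$ with every $P_m$ in the action replaced by $1$. We write $\EE_x$ for the expectation with action $S_x=\sum_m\frac1{m\hbar^m}\psi_mh_2(x)$.

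Two rules follow from \eqref{eq:parts}. First, uniqueness gives
\begin{equation}\label{eq:absorb}
\EE[\Exp(\hbar^{-1}p_1f)\,\Phi]=\EE[\Exp(\hbar^{-1}p_1f)]\cdot\EE_P\Phi .
\end{equation}
The first factor on the right is independent of $\hbar$, by homogeneity. Second, suppose that $y$ consists of variables of degree one, and $b$ consists of series of degree at least two not involving $y$. Then
\begin{equation}\label{eq:shift}
\EE\big[\Phi(y+b)\,e^{S(y+b)-S(y)}\big]=\EE\,\Phi(y),
\end{equation}
because the derivatives of the left side in $b$ vanish.

\subsection{Sums over graphs with an automorphism}
Our graphs have a genus $g_v\ge0$ at each vertex. They may have unlabelled legs, which automorphisms may permute. They may also have free half-edges, coloured $0$, $a$ or $a'$ with $a\in\FF_\ell^\times$; the opposite colours are $0$, $-a$ and $(-a)'$. Every vertex satisfies $2g_v-2+\operatorname{val}(v)>0$, counting legs and free half-edges.

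For an automorphism $\tau$, let $\operatorname{cyc}(\tau)$ be the monomial with a factor $p_k$ for each $k$-cycle of legs, and a factor $x_k$, $u_{k,a}$ or $u'_{k,a}$ for each $k$-cycle of free half-edges of colour $0$, $a$ or $a'$. The \emph{orbisum} of a groupoid of graphs, possibly with further decorations, is
\[
\sum_{[G]}\frac{\hbar^{|E(G)|+\sum_v(g_v-1)}}{|\Aut G|}\sum_{\tau\in\Aut G}(-1)^{|E(G)/\tau|}\operatorname{cyc}(\tau).
\]
The next lemma is a coloured version of \cite[Theorem 8.13]{GK}.

\begin{lemma}\label{lem:wick}
\textup{(i)} If a groupoid of connected graphs has orbisum $V$, then their disjoint unions have orbisum $\Exp V$. Suppose the connected graphs are divided into even and odd ones, so that $V=V^++V^-$. If each odd component is given an extra factor $-1$, the result is $\Exp(V^+-V^-+\psi_2V^-)$.

\textup{(ii)} Joining the free half-edges of colour $0$ in pairs, in all ways, applies $\EE_x$ to the orbisum. Joining those of nonzero colour in pairs of opposite colours applies $\EE$.
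\end{lemma}

\begin{proof}
A cycle of $m$ isomorphic components is specified by one component and its return map. It has the same number of edge orbits as the return map. Such cycles contribute $\frac1m\psi_mV$, or $\frac1m\psi_m(V^++(-1)^mV^-)$ with signs. Exponentiating gives (i).

For (ii), count $\tau$-invariant pairings. Two $k$-cycles of opposite colours can be joined in $k$ ways, each creating one orbit of $k$ edges. This gives the covariance $-k\hbar^k$. A $2k$-cycle whose colour is its own opposite can be joined to itself in one way, which gives the mean $-\hbar^k$. There are no other possibilities, so the count is Wick's rule.
\end{proof}

\subsection{Top weight cohomology of covers}
Let $\Sigma$ be a closed surface of genus $g$. The covers above correspond to finite sets $X$ on which its mapping class group acts: the nonzero classes in $H^1(\Sigma;\FF_\ell)$, or the quadratic refinements of the mod $2$ intersection form with a given Arf invariant \cite{Jo}. In the second case we take $\ell=2$.

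A connected stable graph $G$ of genus $g$ is dual to a system of curves $c_e$ cutting the pointed surface into pieces $\Sigma_v$. Let $\Gamma_G$ be generated by the pure mapping class groups of the pieces, including the twists about the $c_e$. Then $\Aut G$ acts on $X/\Gamma_G$.

\begin{proposition}\label{prop:top}
The series $\hbar^{g-1}z_g^{\cX}$ is the orbisum of the groupoid of connected stable graphs $G$ of genus $g$, with any number of legs, decorated by an element of $X/\Gamma_G$.
\end{proposition}

\begin{proof}
The $\ell$th power of every Dehn twist acts trivially on $X$. The cover therefore extends to a finite \'etale cover of the stack obtained from $\overline{\cM}_{g,n}$ by taking an $\ell$th root along each local boundary branch (compare \cite{Ch}). This is a normal crossings compactification of $\cX_{g,n}$.

For a smooth separated Deligne--Mumford stack of dimension $d$ with such a compactification, \cite[Theorem 5.8]{CGP} naturally identifies $\Gr^W_{2d}H^{2d-k}$ with the augmented rational homology $H_{k-1}$ of the boundary complex. The generators are the components of the loci of points with $k$ ordered boundary branches, with the sign rule for reordering. The fundamental group of a punctured neighbourhood of the labelled stratum $\prod_v\cM_{g_v,\operatorname{val}(v)}$ acts through $\Gamma_G$. Hence the components above that stratum are indexed by $X/\Gamma_G$.

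So each graph with labelled legs contributes the coinvariants of $\QQ[X/\Gamma_G]\otimes\det\QQ^{E(G)}$ under its automorphisms, with sign $(-1)^{|E(G)|}$. We now proceed as in the proof of \cite[Proposition 3.2]{CFGP}. The Frobenius characteristic is obtained by averaging traces over automorphisms that may permute the legs, and $(-1)^{|E(G)|}\operatorname{sgn}(\tau|_{E(G)})=(-1)^{|E(G)/\tau|}$.
\end{proof}

\subsection{Factorially divergent series}
We often use the elementary bound
\begin{equation}\label{eq:gamma}
\Gamma(n-j)\le (C/n)^j\,\Gamma(n)\qquad(0\le j<n).
\end{equation}
The following lemma is a variant of a theorem of Bender \cite{Be}.

\begin{lemma}\label{lem:bender}
Let $Z=1+\sum_{n\geq1} Z_n\hbar^n$ with $Z_n=O(\Gamma(n)R^{-n})$. Then the coefficient of $\hbar^n$ in each of $\log Z$ and $\Log Z$ is $Z_n-Z_1Z_{n-1}+O(\Gamma(n-2)R^{-n})$.
\end{lemma}

\begin{proof}
We have $\sum_{j=2}^{n-2}\Gamma(j)\Gamma(n-j)=O(\Gamma(n-2))$, which handles $(Z-1)^2$. By induction on $j$, the sum of $\Gamma(n_1)\cdots\Gamma(n_j)$ over compositions of $n$ into $j$ parts is at most $C^j\Gamma(n-j+1)$. By \eqref{eq:gamma}, the powers $(Z-1)^j$ with $j\ge3$ together lie within the error term. The terms $\log\psi_mZ$ with $m\ge2$ contribute at most an exponential in $n$ times $\Gamma(n/2)$.
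\end{proof}

\section{From covers and spin structures to coloured graphs}\label{sec:orbits}

We now describe the sets $X/\Gamma_G$. The combinatorial types are known: see \cite[\S7.4]{BR} and \cite{EHRSY} for covers, and \cite{CMP} for spin structures. We give direct proofs in the equivariant form that we need.

Cohomology in this section has coefficients in $\FF_\ell$, and the marked points are filled in. Write $c^*$ for the Poincar\'e dual of a curve $c$, with signs chosen so that the twist acts by $T_c\phi=\phi+\phi(c)c^*$. In the exact sequence
\begin{equation}\label{eq:MV}
0\to H^1(G)\to H^1(\Sigma)\to\bigoplus_vH^1(\Sigma_v)\to\bigoplus_eH^1(c_e),
\end{equation}
the subspace $H^1(G)$ is spanned by the $c_e^*$.

Let $c$ be a boundary curve of $\Sigma_v$, and let $b$ be another boundary curve or a nonseparating curve of $\Sigma_v$. For suitable orientations, a band sum gives a curve $b'\subset\Sigma_v$ disjoint from $b$ with $[b']=[b]+[c]$. Then
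\begin{equation}\label{eq:band}
T_{b'}T_b^{-1}\phi=\phi+\phi(c)\,b^*+\phi(b')\,c^*.
\end{equation}

A \emph{flow} on $G$ is an $\FF_\ell$-valued function on half-edges with sum zero along each edge and at each vertex, that is, an element of $H_1(G)$. A class $\phi\in H^1(\Sigma)$ has three invariants under $\Gamma_G$:
\begin{enumerate}
\item the flow $\mathbf a$ given by its values on the boundary curves of the pieces;
\item the set $D$ of vertices with $\phi|_{\Sigma_v}\ne0$;
\item the class $\phi_0\in H^1(G_0)$ that it induces on the full subgraph $G_0$ on the vertices outside $D$.
\end{enumerate}

\begin{lemma}\label{lem:covers}
These invariants identify $H^1(\Sigma)/\Gamma_G$, equivariantly for $\Aut G$, with the set of triples $(\mathbf a,D,\phi_0)$ in which $D$ consists of all vertices meeting the support of $\mathbf a$ and any set of other vertices of positive genus.
\end{lemma}

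\begin{proof}
Every such triple occurs, by \eqref{eq:MV} and the surjectivity of $H^1(G)\to H^1(G_0)$. Suppose $\phi$ and $\phi'$ have the same triple. We first make their restrictions to $\Sigma_v$ agree for each $v\in D$. If the boundary values vanish, we use the transitivity of $\operatorname{Sp}_{2g_v}(\FF_\ell)$ on nonzero vectors. If $\phi(c)\neq0$ for a boundary curve $c$, then \eqref{eq:band} lets us add any multiple of $b^*$ to $\phi|_{\Sigma_v}$, for any nonseparating $b$. These classes span those that vanish on the boundary.

Now $\phi-\phi'$ lies in the kernel of $H^1(G)\to H^1(G_0)$. This kernel is spanned by the $c^*$ for boundary curves $c$ of pieces $\Sigma_v$ with $v\in D$. If $\phi(c)\ne0$, powers of $T_c$ add any multiple of $c^*$. If $\phi(c)=0$, choose $b$ as above with $\phi(b)\ne0$ and use \eqref{eq:band} to the same effect.
\end{proof}

Now let $\ell=2$, and let $\fq$ be a quadratic refinement. The edges with $\fq(c_e)=1$ form the support of a flow $\mathbf a$. Delete the other edges, and call the remaining components \emph{blocks}. The genus of a block includes its vertex genera. The form $\fq$ vanishes on the boundary of the subsurface belonging to a block $B$, so it has an Arf invariant $s(B)$ there. The Arf invariant of $\fq$ is $\sum_Bs(B)$.

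\begin{lemma}\label{lem:spin}
The $\Gamma_G$-orbits of quadratic refinements correspond, equivariantly for $\Aut G$, to pairs $(\mathbf a,s)$, where $s$ is any $\FF_2$-valued function on the blocks that vanishes on blocks of genus zero.
\end{lemma}

\begin{proof}
We have $T_c\fq=\fq+(1+\fq(c))c^*$. For an edge $e$ in a block $B$, adding $c_e^*$ changes $s(B)$ by $\fq(c_e)=1$ and changes no other invariant. Together with \eqref{eq:MV}, this shows that every pair occurs.

Suppose two forms have the same invariants. At a vertex not meeting the support of $\mathbf a$, their restrictions can be made equal by Arf's classification. At any other vertex choose a boundary curve $c$ with $\fq(c)=1$. For each nonseparating $b$, one of $\fq(b)$ and $\fq(b')$ is zero, and the corresponding twist adds $b^*$ to $\fq|_{\Sigma_v}$. So we may assume that the two forms differ by an element of $H^1(G)$.

Twisting about $c_e$ adds $c_e^*$ if $\fq(c_e)=0$. If $e,e'$ are adjacent edges of a block, twisting about a band sum adds $c_e^*+c_{e'}^*$. The difference is thereby reduced to at most one term $c_e^*$ in each block. No such term can remain, since the values of $s$ agree.
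\end{proof}

\section{From coloured graphs to Gaussian integrals}\label{sec:integrals}

Put $Q=\Exp(x_1+p_1)=\sum_jh_j(x+p)$, and define
\[
V_0=\hbar^{-1}\sum_{j\ge3}h_j(x+p),\qquad
V_1(u)=\hbar^{-1}\Big(Q\Big(\frac{H(u)}{1-\hbar}-1\Big)-q(u)-\hbar\Big).
\]
The series $V_0$ is the orbisum of single vertices of genus zero whose free half-edges all have colour $0$. By orthogonality of characters, $H(u)$ is the cycle index of finite sets coloured by $\FF_\ell^\times$ with colours summing to zero. Hence $V_1(u)$ is the orbisum of all other single vertices with unprimed colours summing to zero; the terms $q(u)$ and $\hbar$ remove the unstable ones.

Let $\cB=\EE\Exp V_1(u)$. Write $\bA^{\cX}$ for $A^{\cX}$ with the stable terms of genus $0$ and $1$ included.

\begin{proposition}\label{prop:int}
We have
\[
\Exp\bA^{\cM}=\EE_x\Exp(V_0+V_1(0)),\qquad \Exp(\bA^{\cM}+\bA^{\cR})=\EE_x[\cB^2\Exp V_0].
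\]
For $\ell=2$ we also have
\[
\Exp(\bA^++\bA^-)=\EE_x[\cB^2\Exp V_0],\qquad \Exp(\bA^+-\bA^-+\psi_2\bA^-)=\EE_x[(\psi_2\cB)\Exp V_0].
\]
\end{proposition}

\begin{proof}
The first identity is Proposition~\ref{prop:top} for a one-point set $X$, combined with Lemma~\ref{lem:wick}.

For the second, use Lemma~\ref{lem:covers}. An automorphism has equally many fixed vectors on $H^1(G_0)$ and on its dual. So we may replace $\phi_0$ by a flow $\mathbf a'$ on $G_0$ without changing the orbisum. Record the nonzero values of $\mathbf a$ by unprimed colours and those of $\mathbf a'$ by primed colours, and give all other edges colour $0$. Vertices in $D$ then have orbisum $V_1(u)$, and vertices outside $D$ have orbisum $V_0+V_1(u')$. The only condition on gluing is that colours be opposite. Lemma~\ref{lem:wick} applies, and $u$ and $u'$ are independent.

For spin structures, use Lemma~\ref{lem:spin} and cut the edges of colour $0$. Blocks of genus zero have orbisum $V_0$. By Lemma~\ref{lem:wick}, blocks of positive genus have orbisum $\Log\cB$, and each occurs once with either parity. Collections of these blocks therefore have orbisum $\cB^2$, or $\psi_2\cB$ when weighted by the sign of the total parity. Gluing gives the right sides. Lemma~\ref{lem:wick}(i), applied to the glued graphs, gives the left sides.
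\end{proof}

The variables $x_k$ can be integrated out. Put $Q_m=\psi_mQ$ and $\mathcal Z=\EE_x\Exp V_0$. The definition of $N_m$ is the same for all $\ell$.

\begin{lemma}\label{lem:x}
Let $F_1,F_2,\dots$ be series not involving $x$, with $F_m-1$ of degree at least $2m$. Then
\[
\EE_x\Big[\Exp(V_0)\exp\sum_m\frac{(F_m-1)(Q_m-1)}{m\hbar^m}\Big]
=\mathcal Z\exp\sum_m\Big(N_m\log F_m-\frac{F_m-1}{m\hbar^m}\Big).
\]
\end{lemma}

\begin{proof}
On both sides the $m$th summand has degree at least $m$, so the series are defined. Treat the $F_m-1$ as indeterminates, and let $\Phi$ be the integrand. Since $h_2(x+p)=h_2(x)+x_1p_1+h_2(p)$, we have
\[
S_x+\log\Phi=\sum_m\frac{F_mQ_m-P_mx_m}{m\hbar^m}
\]
up to terms not involving $x$. The derivation $\partial_m=\sum_{d\mid m}\mu(m/d)\frac dm\,\partial/\partial x_d$ sends $Q_m$ to itself and kills $Q_k$ for $k\neq m$, by M\"obius inversion. So \eqref{eq:parts} gives $F_m\EE_x[Q_m\Phi]=m\hbar^mN_m\EE_x\Phi$. Hence
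\[
\frac{\partial\,\EE_x\Phi}{\partial F_m}=\frac{\EE_x[(Q_m-1)\Phi]}{m\hbar^m}=\Big(\frac{N_m}{F_m}-\frac1{m\hbar^m}\Big)\EE_x\Phi .
\]
The right side of the lemma satisfies the same equations, and the two sides agree when all $F_m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
For any series $Y$ with $Y-1$ of degree at least $2$, we have $\sum_mN_m\log\psi_mY=\sum_m\frac1m\psi_m(\hbar^{-1}P_1\Log Y)$, term by term. Apply Lemma~\ref{lem:x} with $F_m=\psi_mY$. For $Y=1/(1-\hbar)$ we have $\Log Y=\hbar$, and Proposition~\ref{prop:int} gives
\begin{equation}\label{eq:Z0}
\Exp\bA^{\cM}=\mathcal Z\Exp(p_1).
\end{equation}
For $Y=F/(1-\hbar)$ we have $V_1(u)+V_1(u')=\hbar^{-1}(Q(Y-1)-f-\hbar)$, so
\[
\Exp(\bA^{\cM}+\bA^{\cR})=\mathcal Z\Exp(p_1)\,\EE\Exp\big(\hbar^{-1}(P_1\Log F-f)\big).
\]
Divide by \eqref{eq:Z0} and apply \eqref{eq:absorb}. This shows that $\bA^{\cR}$ is the sum of a term independent of $\hbar$ and the series in the theorem. That series contains only positive powers of $\hbar$, so it equals $A^{\cR}$.
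\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Proposition~\ref{prop:int} gives $A^++A^-=A^{\cM}+A^{\cR}$. Moreover
\[
\psi_2\cB=\widetilde\EE\exp\sum_{m\text{ even}}\frac{\psi_m\big(Q(\tilde F-1)-\tilde f\big)}{m\hbar^m}.
\]
Apply Lemma~\ref{lem:x} with $F_m=\psi_m\tilde F$ for even $m$ and $F_m=1$ for odd $m$. Then use \eqref{eq:Z0} and the analogue of \eqref{eq:absorb} for $\widetilde\EE$. Taking $\Log$ and keeping positive powers of $\hbar$, we get $A^+-A^-+\psi_2A^-=A^{\cM}+\Delta$. Thus $(2-\psi_2)A^-=A^{\cR}-\Delta$, and the theorem follows.
\end{proof}

\section{The contribution of the variables of degree one}\label{sec:one}

Put
\[
t=1/\hbar,\qquad \nu=(\ell-1)/2,\qquad R=2\pi/\ell,\qquad \omega_0=-iR,\qquad \zeta^{\nu}=e^{i\nu R}.
\]
Write $y_a=u_{1,a}$ and $y'_a=u'_{1,a}$. Let $Y_j=\sum_a\zeta^{ja}y_a$, so that $\sum_jY_j=0$. Set $K(y)=\frac1\ell\sum_je^{Y_j}$, with quadratic part $q_1(y)=\frac12\sum_ay_ay_{-a}$. This section concerns
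\[
J(\alpha,\beta)=\EE\big[(1-\cE)^te^{-t(q_1(y)+q_1(y'))}\big]=\sum_{k\geq0}J_k(\alpha,\beta)\hbar^k,
\]
where $\cE=\alpha(1-K(y))+\beta(1-K(y'))$. It is a formal power series in $\hbar$, $\alpha-1$ and $\beta-1$. Define
\[
\theta=\alpha+(1-\alpha)\zeta^{-1},\qquad \omega=\omega_0-\log\theta .
\]

\begin{proposition}\label{prop:J}
There is a neighbourhood $U$ of $(1,1)$ on which every $J_k$ is holomorphic and bounded, and a bounded holomorphic function $\kappa$ on $U$, with the following property. Put
\[
T_k(\alpha,\beta)=\frac{\zeta^\nu}{\omega_0}\,\frac{\theta^{2\nu}}{(\alpha\beta)^\nu}\Big(\Gamma(k)\omega^{-k}+\kappa\,\Gamma(k-1)\omega^{1-k}\Big)
\]
and $\bar T_k(\alpha,\beta)=\overline{T_k(\bar\alpha,\bar\beta)}$. Then, uniformly on $U$ and for $k\ge3$,
\[
J_k=(T_k+\bar T_k)(\alpha,\beta)+(T_k+\bar T_k)(\beta,\alpha)+O\big(\Gamma(k-2)R^{-k}e^{Ck(|\alpha-1|+|\beta-1|)}\big).
\]
If $\ell=2$, then $\kappa(1,1)=-1$.
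\end{proposition}

For a series $\chi=\sum\chi_kt^{-k}$, write $\hat\chi(x)=\sum\chi_kx^k/k!$, where $x$ is now a complex variable. Let
\[
\phi(t)=\EE\,e^{t(K(y)-1-q_1(y))},\qquad x_0=1-\zeta .
\]
Let $\Omega\subset\mathbb C$ be the complement of the rays $[1,\infty)\cdot(1-\zeta^j)$ for $j\in\FF_\ell^\times$.

\begin{lemma}\label{lem:ode}
The series $\hat\phi$ converges near $0$ and extends holomorphically to $\Omega$. Near $x_0$ it equals $h(x-x_0)\log(1-x/x_0)$ plus a holomorphic function, with $h$ holomorphic at $0$. If $\ell=2$, then $h(\eta)=-\frac1\pi\hat\phi(-\eta)$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the compact torus on which all $e^{Y_j}$ have modulus $1$ and their product is $1$. On $\mathbb T$, the function $\re K$ has a unique maximum, at the identity, and it is nondegenerate. By Laplace's method, a constant multiple of $e^tt^{-\nu}\phi(t)$ is the asymptotic expansion as $t\to+\infty$ of
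\[
\int_{\mathbb T}e^{tK}=\sum_{k\geq0}\frac{(t/\ell)^{\ell k}}{k!^{\,\ell}},
\]
and this expansion may be differentiated termwise. The sum is annihilated by $(t\partial_t)^\ell-t^\ell$.

We pass to a Fuchsian system, following \cite{BJL}. For $0\le j<\ell$ put $\Psi_j=e^{-t}t^{\nu-j}(t\partial_t)^j(e^tt^{-\nu}\phi)$. These are power series in $1/t$, with $\Psi_0=\phi$. They satisfy $\Psi'=(\mathsf S-1+t^{-1}\mathsf D)\Psi$, where $\mathsf S$ is the cyclic shift and $\mathsf D=\operatorname{diag}(\nu-j)$. Comparing coefficients gives
\[
(1-x-\mathsf S)\hat\Psi'=\mathsf D\hat\Psi .
\]
The finite singularities of this system are simple poles at the points $1-\zeta^j$. So the formal solution at $0$ converges, and it continues to the star-shaped domain $\Omega$.

The residue at $x_0$ is $\mathsf N=-\Pi\mathsf D$, where $\Pi$ projects orthogonally onto the $\zeta$-eigenline of $\mathsf S$. The entries of an eigenvector have equal moduli, so $\Pi\mathsf D\Pi=\ell^{-1}\operatorname{tr}(\mathsf D)\Pi=0$. Thus $\mathsf N^2=0$. In particular no two eigenvalues of $\mathsf N$ differ by a nonzero integer. A local fundamental matrix is therefore a holomorphic matrix times $1+\mathsf N\log(1-x/x_0)$, as required.

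For $\ell=2$ the integral is the Bessel function $I_0(t)$, and $\hat\phi(x)={}_2F_1(\frac12,\frac12;1;x/2)$. By Gauss's connection formula, the coefficient of $\log(1-x/2)$ is $-\frac1\pi\,{}_2F_1(\frac12,\frac12;1;1-x/2)$.
\end{proof}

Now put $\chi(t)=(\alpha\beta)^{-\nu}\phi(\alpha t)\phi(\beta t)$. The next lemma is the usual rule for convolving logarithmic singularities (see \cite{MS}). We prove it because we need uniformity as two singularities collide.

\begin{lemma}\label{lem:conv}
The function $\hat\chi$ is holomorphic on $\alpha\Omega\cap\beta\Omega$. Up to a function holomorphic near $(x,\alpha,\beta)=(x_0,1,1)$, its continuation along $[0,x_0)$ equals
\[
h_{\alpha,\beta}(x-\alpha x_0)\log\Big(1-\frac x{\alpha x_0}\Big)+h_{\beta,\alpha}(x-\beta x_0)\log\Big(1-\frac x{\beta x_0}\Big),
\]
where
\[
h_{\alpha,\beta}(\eta)=(\alpha\beta)^{-\nu}\,\partial_\eta\int_0^\eta h\Big(\frac{\eta-v}\alpha\Big)\hat\phi\Big(\frac v\beta\Big)dv .
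\]
\end{lemma}

\begin{proof}
We have $\hat\chi=(\alpha\beta)^{-\nu}\partial_x\int_0^x\hat\phi((x-v)/\alpha)\hat\phi(v/\beta)\,dv$, which gives the first claim. Split the integral at $x/2$. The two halves are exchanged by $\alpha\leftrightarrow\beta$, so it suffices to treat the first. Fix a small $\varepsilon>0$ and route its path through $v_0=\varepsilon x_0$. The part from $v_0$ to $x/2$ is holomorphic near $(x_0,1,1)$. On $[0,v_0]$, only the logarithmic term of Lemma~\ref{lem:ode} can produce a singularity.

Put $\eta=x-\alpha x_0$ and $L(v)=\int_v^\eta h((\eta-v')/\alpha)\hat\phi(v'/\beta)\,dv'$. Up to a holomorphic function, that term contributes
\[
-\int_0^{v_0}L'(v)\log(\eta-v)\,dv=L(0)\log\eta-L(v_0)\log(\eta-v_0)-\int_0^{v_0}\frac{L(v)}{\eta-v}\,dv .
\]
The last two terms are holomorphic for small $\eta$, since $L(\eta)=0$. Also $L(0)$ vanishes at $\eta=0$, so differentiating in $x$ creates no pole.
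\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
\emph{Step 1: reduction to one variable.} Let $d=2\nu$ and $\rho(x)=\sum_k\chi_kx^{k+d-1}/(k+d-1)!$, so that $\rho^{(d-1)}=\hat\chi$. The functional $I[\Phi]=t^{-d}\EE[\Phi e^{-t(q_1(y)+q_1(y'))}]$ is the formal Laplace integral in $2d$ variables, with a normalization independent of $t$. It commutes with $\partial_t$, and
\[
I[e^{-t\cE}]=t^{-d}\chi(t)=\int_0^\infty e^{-tx}\rho(x)\,dx,
\]
the last integral being taken termwise. Differentiating shows that inserting $\cE^j$ on the left inserts $x^j$ on the right. Now $(1-\cE)^te^{t\cE}$ is a series in monomials $t^m\cE^j$ with $j\ge2m$. Hence $J$ is the termwise expansion of $t^d\int_0^1(1-x)^t\rho(x)\,dx$. Substituting $x=1-e^{-s}$ gives
\begin{equation}\label{eq:borel}
J_k=k!\,[s^k]\,\Xi(s),\qquad \Xi(s)=\partial_s^{d-1}\big(e^{-s}\rho(1-e^{-s})\big).
\end{equation}
In particular $J_k$ is $(\alpha\beta)^{-\nu}$ times a polynomial in $1/\alpha$ and $1/\beta$.

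\emph{Step 2: singularities.} Outside $\Omega$ we have $|\arg(1-x)|\ge R$. So for $|s|\le R$ the point $1-e^{-s}$ lies in $\Omega$, unless $s=\pm\omega_0$. Near $\omega_0$, the singular point $x=\alpha x_0$ corresponds to $s=\omega$. With $\sigma=s-\omega$ we have $e^{-s}=\zeta\theta e^{-\sigma}$ and $x-\alpha x_0=\zeta\theta(1-e^{-\sigma})$.

Integrating Lemma~\ref{lem:conv} $d-1$ times gives a formula of the same shape for $\rho$, in which each coefficient of a logarithm vanishes to order at least $d-1$. The $d-1$ derivatives in \eqref{eq:borel} therefore create no poles. So near $\omega_0$, the function $\Xi$ is the sum of a holomorphic function, a term
\begin{equation}\label{eq:sing}
\Lambda(\sigma)\log(1-s/\omega),\qquad \Lambda(0)=(\zeta\theta)^d(\alpha\beta)^{-\nu}h(0),
\end{equation}
and the same term with $\alpha$ and $\beta$ exchanged. Here $\Lambda$ is holomorphic in $\sigma,\alpha,\beta$. Conjugation gives the description near $-\omega_0$.

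Shrink $U$, and let $R'$ be the least modulus of these four singular points. Then $R'\ge Re^{-C(|\alpha-1|+|\beta-1|)}$. By compactness and the local formulas, $\Xi$ continues to the disc $|s|<R'$. Subtract from it the four logarithms, each multiplied by the cubic Taylor polynomial of its coefficient. The difference has third derivative bounded on this disc, uniformly on $U$. Its $k$th coefficient is therefore $O(k^{-3}R'^{-k})$. The same bound holds for $\sigma^2\log(1-s/\omega)$ and $\sigma^3\log(1-s/\omega)$. So, up to the stated error, \eqref{eq:sing} contributes
\begin{equation}\label{eq:darboux}
-\Lambda(0)\Gamma(k)\omega^{-k}-\Lambda'(0)\Gamma(k-1)\omega^{1-k}
\end{equation}
to $J_k$. This is $T_k$, with $\kappa=\Lambda'(0)/\Lambda(0)$, once we know that
\begin{equation}\label{eq:stokes}
h(0)=-\zeta^{-\nu}/\omega_0 .
\end{equation}

\emph{Step 3: constants.} For $\ell=2$, Lemma~\ref{lem:ode} gives \eqref{eq:stokes}. It also gives $h_{1,1}'(0)=h'(0)+h(0)\hat\phi'(0)=0$. Since $d=1$, at $\alpha=\beta=1$ we get $\Lambda(\sigma)=\Lambda(0)e^{-\sigma}(1+O(\sigma^2))$. Thus $\kappa(1,1)=-1$.

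For odd $\ell$, apply Steps 1 and 2 to $J^\circ=\EE[K(y)^te^{-tq_1(y)}]$, with $\phi$ in place of $\chi$ and the integer $\nu$ in place of $d$. As in \eqref{eq:darboux}, we find
\[
J^\circ_k=-2\Gamma(k)\re\big(\zeta^\nu h(0)\,\omega_0^{-k}\big)+O(\Gamma(k-1)R^{-k}).
\]
On the other hand, $\int_{\mathbb T}K^t=\ell^{-t}\,t!/(t/\ell)!^{\,\ell}$ for positive integers $t$ divisible by $\ell$. The $\ell$ points of $\mathbb T$ with $|K|=1$ contribute equally to its asymptotic expansion. Stirling's series therefore gives
\[
\log J^\circ=\sum_{k\ge1}\frac{(1-\ell^{k+1})B_{k+1}}{k(k+1)}\,t^{-k}.
\]
The Bernoulli numbers satisfy $B_m=-m!\sum_{j\ne0}(2\pi ij)^{-m}$ for $m\geq 2$. By Lemma~\ref{lem:bender}, it follows that $J_k^\circ=2\Gamma(k)\re\omega_0^{-k-1}+O(\Gamma(k-1)R^{-k})$. Comparing the two expressions for even and for odd $k$ proves \eqref{eq:stokes}.
\end{proof}

\section{The contribution of the remaining variables}\label{sec:rest}

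Set all $p_k$ equal to zero; the letter $n$ now indexes powers of $\hbar$. By Theorem~\ref{thm:R},
\begin{equation}\label{eq:Z}
Z=\sum_nZ_n\hbar^n:=\Exp\sum_{g\ge2}\ct(\cR_g)\hbar^{g-1}=\EE\exp\sum_{m\geq1}L_m,
\end{equation}
where $L_m=N_m\log\psi_mF-\psi_mf/(m\hbar^m)$. The variables $y,y'$ occur only in $L_1$. We have $H(u)=wK(\tilde y)$, with
\[
w=\exp\sum_{\ell\mid k}\sum_a\frac{u_{k,a}}k,\qquad \tilde y_a=\sum_{\ell\nmid k}\frac{u_{k,a/k}}k,
\]
and likewise for $u'$. By \eqref{eq:shift} we may replace $\tilde y,\tilde y'$ by $y,y'$. Put
\[
F_0=w+w'-1+\hbar,\qquad f_0=\hbar+\tfrac\delta2(u_{2,1}+u'_{2,1}),\qquad \alpha=w/F_0,\qquad \beta=w'/F_0 .
\]
Then $wK(y)+w'K(y')-1+\hbar=F_0(1-\cE)$. Integrating over $y$ and $y'$ gives
\begin{equation}\label{eq:WJ}
Z=\EE[W\,J(\alpha,\beta)],\qquad \log W=\hbar^{-1}(\log F_0-f_0)+\sum_{m\ge2}L_m .
\end{equation}

To estimate this, we realize the remaining variables as $u_{k,a}=\hbar^{k/2}\xi_{k,a}$ with complex random variables $\xi_{k,a}$. For odd $\ell$ take $\xi_{k,\pm a}=i\sqrt{k/2}\,(X\pm iX')$. For $\ell=2$ take $\xi_{k,1}=i\sqrt k\,X$ if $k$ is odd, and $i\sqrt k\,X-1$ if $k$ is even. Here $X,X'$ are independent standard real normal variables, chosen anew for each $k$ and each pair $\pm a$. Do the same for $u'$. Then $\EE$ is an ordinary expectation.

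Let $M$ be the supremum of $1$ and all the numbers $k^{-2}|\xi_{k,a}|$ and $k^{-2}|\xi'_{k,a}|$. A union bound gives $\Pr(M>v)\le Ce^{-cv^2}$. Hence $\EE M^j\le(Cj)^{j/2}$, and $M$ has all exponential moments.

\begin{lemma}\label{lem:W}
Almost surely, $W$, $\alpha$ and $\beta$ are holomorphic functions of $\hbar^{1/2}$ on $|\hbar|\le c/M$. There $(\alpha,\beta)\in U$, and
\[
|\log W|\le C(1+M^3|\hbar|),\qquad |\alpha-1|+|\beta-1|\le CM|\hbar| .
\]
\end{lemma}

\begin{proof}
Write $r=|\hbar|$. For $j\ge2$ put $\varepsilon_j=r^{j/2}+\sum_{k\ge j}\sum_a(|u_{k,a}|+|u'_{k,a}|)$. Then $\varepsilon_j\le CMj^2r^{j/2}$, and $\varepsilon_j\le\varepsilon_2\le CMr$ is small when $c$ is small. This proves the claims about $\alpha$ and $\beta$.

The series $\log F$ starts in degree $2$, and $\log F-f$ starts in degree $3$. So Taylor's theorem gives, for $m\ge2$,
\[
|\log\psi_mF|\le C(\varepsilon_m^2+\varepsilon_{2m}),\qquad
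|\log\psi_mF-\psi_mf|\le C(\varepsilon_m^3+\varepsilon_m\varepsilon_{2m}+\varepsilon_{3m}).
\]
Also $|N_m-1/(m\hbar^m)|\le r^{-m/2}$. Hence $|L_m|\le CM^3m^6r^{m/2}$, and $\sum_{m\ge2}|L_m|\le CM^3r$. Finally,
\[
r^{-1}|\log F_0-f_0|\le Cr^{-1}(\varepsilon_2^2+\varepsilon_3)\le C(M^2r+Mr^{1/2})\le C(1+M^3r).
\]
These bounds also give uniform convergence, and show that the singularity at $0$ is removable, with $W=1$ there.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Fix a constant $C_0$ and let $1\le m\le n$. There is a random variable $\mathsf B_{m,n}$ with
\[
\EE\big[e^{C_0M}\mathsf B_{m,n}\big]\le(Cn/\sqrt m)^m
\]
such that $|[\hbar^m]\,W\varphi|\le\mathsf B_{m,n}$ for every function $\varphi$ that is holomorphic in $\hbar^{1/2}$ on $|\hbar|\le c/M$ and satisfies $|\varphi|\le e^{C_0nM|\hbar|}$ there. The constant $C$ may depend on $C_0$.
\end{lemma}

\begin{proof}
Apply Cauchy's estimate on $|\hbar|=\min(cm/(nM),\,m/M^3)$, where $|W\varphi|\le e^{Cm}$ by Lemma~\ref{lem:W}. This allows us to take $\mathsf B_{m,n}=C^m\big((nM/m)^m+(M^3/m)^m\big)$. The bound on the expectation follows from the Cauchy--Schwarz inequality and the moment bounds for $M$.
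\end{proof}

Let $G=W\theta^{2\nu}(\alpha\beta)^{-\nu}$ and $\Theta=\hbar^{-1}\log\theta$. By Lemma~\ref{lem:W}, $|\Theta|\le CM$ on the same disc. Put $a_j=\EE\,[\hbar^j](Ge^\Theta)$.

\begin{proposition}\label{prop:Zn}
As $n\to\infty$,
\[
Z_n=4\re\Big(\frac{\zeta^\nu}{\omega_0}\Big(a_0\frac{\Gamma(n)}{\omega_0^{n}}+\big(a_1+\kappa(1,1)a_0\big)\frac{\Gamma(n-1)}{\omega_0^{n-1}}\Big)\Big)+O(\Gamma(n-2)R^{-n}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:WJ}, $Z_n=\sum_{k=0}^n\EE\,[\hbar^{n-k}]\,WJ_k(\alpha,\beta)$. By Lemma~\ref{lem:cauchy}, the terms with $k\le2$ are $O(C^nn^{n/2})$. For $k\ge3$ we substitute Proposition~\ref{prop:J}. Its error term is holomorphic on $U$, so Lemma~\ref{lem:cauchy} applies to it with $m=n-k$. Its total contribution is at most
\[
C\,\Gamma(n-2)R^{-n}+C\sum_{m=1}^{n-3}\Gamma(n-m-2)R^{m-n}(Cn/\sqrt m)^m .
\]
This is $O(\Gamma(n-2)R^{-n})$ by \eqref{eq:gamma}.

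Consider next the first part of $T_k(\alpha,\beta)$. Since $\omega=\omega_0-\hbar\Theta$, the binomial series gives $\Gamma(k)\omega^{-k}=\sum_b\Gamma(k+b)\omega_0^{-k-b}(\hbar\Theta)^b/b!$. Setting $j=n-k-b$, we obtain
\[
\sum_{k=3}^n\Gamma(k)\,\EE\,[\hbar^{n-k}]\,G\omega^{-k}
=\sum_{j=0}^{n-3}\frac{\Gamma(n-j)}{\omega_0^{n-j}}\sum_{b=0}^{n-3-j}\frac1{b!}\,\EE\,[\hbar^j]\,G\Theta^b .
\]
Now $|G\Theta^b/W|\le C(CM)^b$. So Lemma~\ref{lem:cauchy}, with both indices equal to $j$, bounds the inner sum by $(C\sqrt j)^j$ for $j\ge1$. By \eqref{eq:gamma}, the terms with $j\ge2$ total $O(\Gamma(n-2)R^{-n})$. For $j=0,1$ the inner sum is $a_j+O(2^{-n})$, because $\sum_{b\ge b_0}(CM)^b/b!\le2^{-b_0}e^{2CM}$.

The same argument, with $n-1$ and $\kappa G$ in place of $n$ and $G$, treats the second part of $T_k$. It yields $\kappa(1,1)a_0\Gamma(n-1)\omega_0^{1-n}$ up to the stated error. The terms $T_k(\beta,\alpha)$ contribute the same amount, by the symmetry $u\leftrightarrow u'$. The terms $\bar T_k$ contribute the complex conjugate, because $W,\alpha,\beta$ have rational coefficients and all the Gaussian moments are rational.
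\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
We first show that $a_0=e^{\zeta^{-1}-1}$. For odd $\ell$ this holds because $\alpha=1-\hbar+O(\hbar^{3/2})$. For $\ell=2$, write
\[
u_2=\hbar\xi,\qquad u_2'=\hbar\eta,\qquad u_4=\hbar^2\xi_4,\qquad u_4'=\hbar^2\eta_4 .
\]
These four random variables are independent with mean $-1$, and $\xi,\eta$ have variance $-2$. We have $\theta F_0=1+w-w'-\hbar=1+b_1\hbar+b_2\hbar^2+\cdots$, where
\[
b_1=-1+\frac{\xi-\eta}2,\qquad b_2=\frac{\xi_4-\eta_4}4+\frac{\xi^2-\eta^2}8 .
\]
The definitions give $Ge^\Theta=(ww')^{-1/2}(\theta F_0)^{1+1/\hbar}\exp\big(-f_0/\hbar+\sum_{m\ge2}L_m\big)$. Among the $L_m$ with $m\ge2$, only $L_2$ has a term linear in $\hbar$. Hence
\[
Ge^\Theta=e^{-2-\eta}\Big(1+\hbar\Big(-\frac{\xi+\eta}4+b_1+b_2-\frac{b_1^2}2-\frac{2+\xi^2+\eta^2+\xi_4+\eta_4}4\Big)+O(\hbar^2)\Big).
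\]
Now $\EE e^{-\eta}=1$, so $a_0=e^{-2}$ as claimed. Inserting the factor $e^{-\eta}$ moves the mean of $\eta$ to $+1$. The five terms in the coefficient of $\hbar$ then have expectations $0$, $-2$, $0$, $-\frac32$ and $\frac12$. Thus $a_1=-3e^{-2}$, and $a_1+\kappa(1,1)a_0=-4e^{-2}$.

Put $n=g-1$. By \eqref{eq:Z} and Lemma~\ref{lem:bender},
\[
\ct(\cR_g)=Z_n-Z_1Z_{n-1}+O(\Gamma(n-2)R^{-n}).
\]
The leading term in Proposition~\ref{prop:Zn} is $4(g-2)!\,R^{-g}\re(i^g\zeta^\nu e^{\zeta^{-1}-1})$, and $\zeta^\nu=-e^{-\pi i/\ell}$. This proves \eqref{eq:asym}. For odd $\ell$, the number $\sin(2\pi/\ell)$ is algebraic and nonzero. It is therefore not a rational multiple of $\pi$, and the cosine does not vanish.

For $\ell=2$ the cosine vanishes exactly when $g$ is even. Here $Z_1=0$, by Example~\ref{ex:two} below, and $\zeta^\nu/\omega_0=-1/\pi$. The second term of Proposition~\ref{prop:Zn} then gives \eqref{eq:even}.

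It remains to treat spin curves. The summands in the definition of $\Delta$ obey the bound for $L_m$, $m\ge2$, in the proof of Lemma~\ref{lem:W}, since $\tilde f$ is the degree two part of $\tilde F$. As in Lemma~\ref{lem:cauchy}, the coefficients of $\Exp\Delta$ at $p=0$ are $O(C^nn^{n/2})$. A bound of this form passes to $\Delta$, because $n$ has $2^{n-1}$ compositions and $\prod n_j^{n_j/2}\le n^{n/2}$ for each of them. The terms with $j\ge1$ in Theorem~\ref{thm:S} satisfy such a bound by \eqref{eq:asym}. Therefore
\[
\ct(\cS_g^-)=\tfrac12\ct(\cR_g)+O(C^gg^{g/2}),\qquad \ct(\cS^+_g)=\ct(\cS_g^-)+\ct(\cM_g)+O(C^gg^{g/2}).
\]
Finally $\ct(\cM_g)=O((g/2\pi e)^g)$, by \cite[Theorem 1.1]{Bo} and \cite{CGP}. This is exponentially smaller than $\ct(\cR_g)$.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $0<c<\ell/(2\pi e)$. For all sufficiently large $g$, the top weight cohomology of $\cR_g$ has dimension greater than $(cg)^g$. For two residue classes of $g$ modulo $4$ this holds already in odd degrees, and for the other two it holds in even degrees. The same is true of $\cS_g^\pm$, with $\ell=2$, and of the moduli space of curves with full level $N$ structure whenever $\ell\mid N$.
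\end{corollary}

\begin{proof}
Apply Stirling's formula to Theorem~\ref{thm:asym}, and note that the leading terms for $g$ and $g+2$ have opposite signs. The level $N$ space is a finite cover of $\cR_g$, and pullback along a finite cover is an injective map of mixed Hodge structures.
\end{proof}

\begin{example}\label{ex:two}
Let $\ell=2$ and $g=2$. The only relevant part of $\Log F-f$ is its degree four part, $h_4(u)+h_4(u')-\frac12f^2-\frac12\psi_2f$. Applying $\hbar^{-2}P_1\EE_P$ gives
\[
z_2^{\cR}=-\frac34\frac1{P_1}-\frac34\frac{P_1^3}{P_2^2}+\frac12\frac{P_1}{P_2}+1+\frac{P_1^2}{P_2}-P_1 .
\]
Setting $P_1=P_2=1$ gives $Z_1=\ct(\cR_2)=0$. The coefficient of $\hbar$ in $\Delta$ is $-P_1\big(1-\frac1{2P_2}-\frac{P_2}{2P_4}\big)$, so
\[
z_2^-=-\frac38\frac1{P_1}-\frac38\frac{P_1^3}{P_2^2}+\frac12+\frac12\frac{P_1^2}{P_2}-\frac14\frac{P_1P_2}{P_4}.
\]
\end{example}

\begin{example}\label{ex:odd}
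Let $\ell\ge5$ and $g=2$. Here $\phi=1+\frac{\ell^2-1}{24}\hbar+\cdots$, so \eqref{eq:borel} gives $J_1(1,1)=\frac{\ell^2-1}{12}-\binom\ell2$. In \eqref{eq:WJ}, the factors $J_0=(\alpha\beta)^{-\nu}$ and $W$ contribute $\ell-1$ and $\ell-2$ to $Z_1$. Hence
\[
\ct(\cR_2)=-\frac{5\ell^2-30\ell+37}{12}=-\frac{(\ell-1)(\ell-5)}6-\frac{(\ell-3)^2}4 .
\]
This agrees with \cite[Theorem C]{EHRSY}, by which the tropical moduli space is a wedge of $\frac{(\ell-1)(\ell-5)}6+\frac{(\ell-3)^2}4$ spheres of dimension two.
\end{example}

\end{document}
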